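\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\title{Computing Tutte Paths: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Tutte path of a 2-connected plane graph is a path whose removal leaves only components with at most three neighbors, and with at most two if they meet the outer face. Sanders proved that both end vertices and one outer edge of such a path can be prescribed, and Schmid and Schmidt showed how to compute this path in quadratic time. Their proof passes through three existence theorems and uses a decomposition along maximal 2-separators to keep the recursive subproblems from overlapping.

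We give a short, self-contained proof of their theorem in full generality. One application of Menger's theorem yields an induction step that works wherever the end vertices lie. The subproblems are allowed to overlap: the paths returned for them have disjoint interiors, and this suffices for the quadratic bound.
\end{abstract}

\section{Introduction}
Whitney~\cite{Whitney} proved that 4-connected plane triangulations are Hamiltonian, and Tutte~\cite{Tutte56,Tutte77} removed the assumption that the faces are triangles. Since 4-connectivity does not survive an induction, Tutte worked with 2-connected graphs and with paths that may miss vertices, provided that each missed part has few neighbors. These are now called \emph{Tutte paths} (see Section~\ref{sec:prelim}). Thomassen showed that one end of a Tutte path may be placed anywhere, and Sanders showed that both may.

\begin{theorem}[Thomassen~\cite{Thomassen} if $x$ is on the outer face; Sanders~\cite{Sanders97}]\label{thm:exist}
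For any two distinct vertices $x,y$ and any outer edge $\alpha$ of a 2-connected plane graph, there is a Tutte path from $x$ to $y$ that contains $\alpha$.
\end{theorem}

Ozeki~\cite{Ozeki} gave a shorter existence proof for Thomassen's case. On the algorithmic side, the classical proofs recurse on subgraphs that overlap, and this has been regarded as the main obstacle to a polynomial running time. For 4-connected planar graphs, Gouyou-Beauchamps~\cite{Gouyou} found Hamiltonian cycles in polynomial time, and Chiba and Nishizeki~\cite{CN89} in linear time. Schmid and Schmidt computed Tutte paths first in 3-connected graphs~\cite{SS15} and then, in quadratic time, in the full setting of Theorem~\ref{thm:exist}~\cite{SS18}. For the case that both $x$ and $y$ are on the outer face, Biedl and Kindermann~\cite{BK} achieved linear time, using SPQR-trees and a case analysis for 3-connected graphs.

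\paragraph{Our Results.}
We give a simpler proof of the main theorem of~\cite{SS18}.

\begin{theorem}[Schmid and Schmidt~\cite{SS18}]\label{thm:main}
Given a 2-connected plane graph $G$ on $n$ vertices, any two distinct vertices $x,y$ and an outer edge $\alpha$, one can compute in time $O(n^2)$ a Tutte path of $G$ from $x$ to $y$ that contains $\alpha$.
\end{theorem}

We assume no result on Tutte paths; Theorem~\ref{thm:exist} is proved along the way. The tools are Menger's theorem, blocks, and elementary consequences of the Jordan curve theorem.

\paragraph{Our Techniques.}
The proof in~\cite{SS18} first treats Thomassen's case, then derives the Three Edge Lemma~\cite{TY,Sanders96}, and finally uses both in a separate construction for Sanders' case. To avoid overlaps, it studies how the maximal 2-separators on the boundary of a block interlace, splits them off, and restores them one by one. Two observations let us do without these stages and without this decomposition.

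First, we follow the outer cycle from $\alpha$ for as long as the traversed path $Q$ can still be linked to $x$ and $y$. Where this stops, Menger's theorem provides a vertex $w$ that, together with $Q$, cuts off $x$ and $y$ from the rest of the outer cycle. Both sides of this cut are handled by Theorem~\ref{thm:exist} itself, so no auxiliary statement enters the induction.

Second, overlaps are harmless. A vertex may be passed to many recursive calls, but every inner vertex of a returned path ends up on the final path. Hence the length of the output bounds the number of calls.

The other ingredients are known. Deleting an outer path, solving the rest block by block and then rerouting the deleted path is the scheme of Thomassen~\cite{Thomassen} (see also~\cite{CN86,TY}). Lemmas~\ref{lem:separated} and~\ref{lem:split} are versions of steps in his proof. An artificial edge that stands for a trip along the outer cycle also appears in the treatment of Sanders' case in~\cite{SS18}, which follows~\cite{Sanders97}. Counting calls by path lengths goes back to~\cite{CN89} and is applied in~\cite{SS18} after the overlaps have been removed.

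\section{Preliminaries}\label{sec:prelim}
Graphs are simple, and our notation follows~\cite{Diestel}. For a subgraph $P$ of $G$, we write $G-P$ for $G-V(P)$. The subpath of a path $P$ between $u$ and $v$ is $uPv$. A \emph{neighbor} of a subgraph or vertex set $D$ is a vertex outside $D$ that is adjacent to a vertex of $D$.

A vertex or edge of a plane graph is \emph{outer} if it lies on the boundary of the unbounded face. Subgraphs inherit their drawing. To add an edge $uv$ \emph{along} a $u$-$v$-path means to draw it on the curve of that path, replacing any old edge $uv$.

\begin{observation}\label{obs:outer}
Let the drawing of $H$ be contained in that of $G$. If a path of $G$ joins a vertex $v$ of $H$ to an outer vertex of $G$ and meets the drawing of $H$ only in $v$, then $v$ is outer in $H$.
\end{observation}

Indeed, the path can be continued into the unbounded face of $G$.

Let $G$ be a 2-connected plane graph with outer cycle $C$. A path or cycle $P$ of $G$ is \emph{Tutte} if every component of $G-P$ has at most three neighbors, and at most two if it meets $C$. This is equivalent to the definition by $P$-bridges in~\cite{SS18}: a bridge that is a single edge has two attachments, and any other bridge contains an edge of $C$ exactly if its component meets $C$. Let $G^+$ arise from $G$ by placing a new vertex $\infty$ in the outer face and joining it to all vertices of $C$. Then
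\begin{center}
\emph{$P$ is Tutte if and only if every component of $G-P$ has at most three neighbors in $G^+$.}
\end{center}
As in~\cite{SS18}, an \emph{$x$-$\alpha$-$y$-path} is a Tutte path from $x$ to $y$ that contains the outer edge $\alpha$.

We will meet graphs that are not 2-connected. Let $s$ and $t$ lie in the same component of a plane graph $H$. The union $K$ of all $s$-$t$-paths is a \emph{chain} of blocks $K_1,\dots,K_p$ of $H$, where $p=0$ if $s=t$. There are vertices $s=v_0,v_1,\dots,v_p=t$ such that every $s$-$t$-path meets $K_i$ in a path from $v_{i-1}$ to $v_i$. The subgraph $K$ is induced, and each component of $H-K$ has at most one neighbor. We call this neighbor the \emph{root} of all vertices of that component; a vertex of $K$ is its own root. If $K_i$ is 2-connected, $C_i$ denotes its outer cycle.

A \emph{blockwise Tutte path} from $s$ to $t$ is a path $P_1\cup\dots\cup P_p$, where $P_i=K_i$ if $K_i$ is an edge, and otherwise $P_i$ is a $v_{i-1}$-$\alpha_i$-$v_i$-path of $K_i$ for some edge $\alpha_i$ of $C_i$.

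\begin{lemma}\label{lem:chain}
Let $P$ be a blockwise Tutte path of $H$ and let $D$ be a component of $H-P$. Then $D$ has at most three neighbors, and at most two if it contains an outer vertex of $H$. More precisely, if $D$ misses $K$, it has at most one neighbor. Otherwise, the following holds for some 2-connected $K_i$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $D$ consists of the vertices whose roots lie in one component of $K_i-P_i$, and all edges between $D$ and $P$ belong to $K_i$.
\item If $D$ contains an outer vertex of $H$, then $D$ meets $C_i$.
\item If $D$ meets $C_i$, it does so in a single subpath, and the two vertices that flank this subpath on $C_i$ are the only neighbors of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $D$ misses $K$, it is a component of $H-K$. Otherwise, (i) holds because $P$ contains $v_0,\dots,v_p$. Thus $D$ has the same neighbors as a component of $K_i-P_i$: at most three, and at most two if it meets $C_i$. By Observation~\ref{obs:outer}, the root of an outer vertex in $D$ is outer in $K_i$, which is~(ii). Finally, both ends of the path $C_i-\alpha_i$ are in $P_i$. So each component of $C_i-P_i$ is flanked by two vertices of $P_i$, and any two components by at least three. This gives~(iii).
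\end{proof}

\section{Decomposition along the Outer Cycle}\label{sec:decomp}
We prove Theorem~\ref{thm:exist} by induction on $n$. Let $G$ be a 2-connected plane graph with $n$ vertices and outer cycle $C$, and let $x$, $y$ and $\alpha$ be given. By the induction hypothesis, plane graphs with fewer than $n$ vertices have blockwise Tutte paths for every choice of the edges $\alpha_i$. For $n=3$ this is trivially true, so no separate base case is needed.

\subsection{The Easy Cases}\label{sec:easy}
If $\alpha=xy$, this edge is the desired path, so let $\alpha\neq xy$. Next, we delete every component of $G-V(\alpha)$ that contains neither $x$ nor $y$. The graph stays 2-connected, its outer vertices and edges stay outer, and each deleted component has only the two ends of $\alpha$ as neighbors. Hence every $x$-$\alpha$-$y$-path of the new graph is one of the old graph. We keep the names $G$ and $C$. This \emph{pruning} matters only for the running time.

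We call the instance \emph{separated} if $x$ and $y$ lie in two different components of $G-C$; in particular, neither is on $C$. Sections~\ref{sec:Q}--\ref{sec:modify} solve all instances that are not separated, using only the induction hypothesis. The separated ones reduce to these.

\begin{lemma}\label{lem:separated}
Suppose that Theorem~\ref{thm:exist} also holds for all instances with $n$ vertices that are not separated. Then it holds for the separated ones.
\end{lemma}
\begin{proof}
Let $X$ be the component of $G-C$ that contains $x$. Consider the subgraph formed by $C$, $X$ and the edges between them. Every component of $G-C$ has at least two neighbors, so the face of this subgraph that contains $y$ meets $C$ in an arc between two consecutive neighbors $c,d$ of $X$. Let $G_2$ consist of this arc and everything drawn in this face, and let $G_1$ be formed by the remaining edges. Then $G_1$ and $G_2$ share only $c$ and $d$, each contains one $c$-$d$-arc of $C$, and $x\in G_1$ and $y\in G_2$. These properties are symmetric, so we may assume $\alpha\in G_2$.

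Obtain $G_2'$ from $G_2$ by drawing a path $cx'd$ with a new vertex $x'$ along the arc of $C$ in $G_1$. This graph is 2-connected, has at most $n$ vertices, and $x'$ is outer. So it has an $x'$-$\alpha$-$y$-path $R_2$, say with first edge $x'c$. If $d\in R_2$, let $D:=\emptyset$ and $d':=d$. Otherwise, let $D$ be the component of $G_2'-R_2$ that contains $d$. By Lemma~\ref{lem:chain}(iii), its neighbors are $x'$ and a vertex $d'$ of $C$. In both cases, $d'\neq c$, and $\alpha$ lies on an arc of $C$ from $c$ to $d'$ in $G_2-D$.

Let $G_1'$ be the subgraph of $G$ induced by $V(G_1)\cup V(D)\cup\{d'\}$, with the edge $cd'$ added along this arc. Only $c$ and $d'$ have neighbors in the rest of $G$, so $G_1'$ is 2-connected. It does not contain $y$, and hence has an $x$-$cd'$-$d'$-path $R_1$ by induction. Now $R:=(R_1-d')\cup(R_2-x')$ is a path of $G$ from $x$ to $y$ that contains $\alpha$, $c$ and $d'$. Therefore every component of $G-R$ is a component of $G_1'-R_1$ or of $G_2'-R_2$. It has the same neighbors there, and its vertices on $C$ are outer there. Thus $R$ is a Tutte path.
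\end{proof}

\subsection{Choice of Q}\label{sec:Q}
From now on, the instance is not separated. If one of $x,y$ is on $C$, we assume that $x$ is. A \emph{linkage} is a pair of disjoint paths from $\{x,y\}$ to $C$, each of which meets $C$ only in its last vertex. Since $G$ is 2-connected, a linkage exists. Write the path $C-\alpha$ as $q_1q_2\dots q_m$, so that $\alpha=q_mq_1$. If $x\in C$, choose the direction such that, in some linkage, $x$ precedes the last vertex of the other path.

Take a linkage whose paths end in $q_k$ and $q_j$ with $k<j$ and $k$ as large as possible, and let
\[ Q:=q_1q_2\dots q_k. \]
If $x\in C$, then $x$ is a last vertex in every linkage, and our choice of direction gives $x=q_k$. Hence
\begin{equation}\label{eq:dichotomy}
x=q_k,\quad\text{or}\quad G-C\text{ contains a path from $x$ to $y$.}
\end{equation}
By the maximality of $k$, the graph $B:=G-Q$ has no two disjoint paths from $\{x,y\}$ to $C-Q$. By Menger's theorem, one vertex $w$ meets all such paths. In particular, $w$ lies on the path $L$ of the linkage that ends in $q_j$. Let $Y$ be the vertex set of the components of $B-w$ that contain $x$ or $y$ (see Figure~\ref{fig}). Then $Y$ misses $C$, and all its neighbors are in $V(Q)\cup\{w\}$.

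The path that follows $q_kq_{k+1}\dots q_j$ and then $q_jLw$ has no inner vertex in $Y$ or $Q$. Let $A$ be the graph $G[Y\cup\{q_k,w\}]$ with the edge $\beta:=q_kw$ added along this path. Then $\beta$ is outer in $A$, as it runs along $q_kq_{k+1}$. Moreover, $\beta$ and the linkage, with $L$ cut off at $w$, form an $x$-$y$-path of $A$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt}]
\draw (1.5,0)--(1.8,2.2) (3,0)--(2.8,2.2) (5,0)--(5.2,1.2) (7,0)--(6.5,1.2);
\filldraw[fill=black!10] (0,3)--(9,3) .. controls (8,2.2) and (5,2.5) .. (4,1.7) .. controls (3,1.2) and (1,1.5) .. (0,3);
\filldraw[fill=black!10] (4,1.7) .. controls (5,1.9) and (7.6,1.9) .. (7.6,1.2) .. controls (7.6,0.5) and (4,0.4) .. (4,1.7);
\draw[very thick] (0,3)--node[left]{$\alpha$}(0,0)--node[below]{$Q$}(9,0);
\draw (7.6,1.2)--(9,0)--(9,3);
\draw[dashed,thick] (9,0)--(8.85,0.4)--(8.85,2.87)--(4.5,2.87)--(4,1.7);
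\node[v,label=below:$q_1$] at (0,0){};
\node[v,label=below:$q_k$] at (9,0){};
\node[v,label=above:$q_{k+1}$] at (9,3){};
\node[v,label=above:$q_j$] at (4.5,3){};
\node[v,label=above:$q_m$] at (0,3){};
\node[v,label=above left:$w$] at (4,1.7){};
\node[v,label=left:$x$] at (7.1,1.2){};
\node[v,label=right:$y$] at (4.8,1.25){};
\node at (5.9,1.25){$Y$};
\node at (2.2,2.3){$B-Y$};
\node at (8.55,1.6){$\beta$};
\end{tikzpicture}
\caption{The path $Q$ and the vertex $w$ cut off $Y$ from the rest of the outer cycle.}\label{fig}
\end{figure}

\subsection{Construction of P}\label{sec:P}
Both $A$ and $B$ miss a vertex of $C$, so the induction hypothesis provides
\begin{itemize}[itemsep=0pt]
\item a blockwise Tutte path $P_A$ of $A$ from $x$ to $y$ that contains $\beta$, and
\item a blockwise Tutte path $P_B$ of $B$ from $q_m$ to $w$ that contains the root of $q_{k+1}$.
\end{itemize}
For the second path, note that $C-Q$ and $w$ lie in one component of $B$. By Observation~\ref{obs:outer}, the root of $q_{k+1}$ is outer in any block of the chain that contains it, so we can prescribe an edge incident to it.

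The path $P_B$ misses $Y$. Hence replacing the edge $\beta$ of $P_A$ by $Q\cup\alpha\cup P_B$ gives a path $P$ of $G$ from $x$ to $y$ through $\alpha$. We will keep $P-Q$ and reroute $Q$. Let
\[ S:=V(P)\setminus V(Q)\qquad\text{and}\qquad S^+:=S\cup\{\infty\}. \]

\begin{lemma}\label{lem:P}
The following holds in $G^+$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Every component $D$ of $G-P$ has at most three neighbors in $S^+$, and at most two if it has a neighbor in $Q$.
\item If such a component $D$ has at least two neighbors in $Q$ and distinct neighbors $c,d\in S^+$, then no cycle through $c$ whose other vertices are in $D$ has $d$ and $Q$ on different sides.
\item If a cycle $Z$ of $G$ consists of a subpath $lQr$ with $l\neq r$ and an $l$-$r$-path $W$ with no inner vertex on $P$, then $S$ lies outside $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
A component $D$ of $G-P$ is of one of two kinds. If $D\subseteq Y$, it is a component of $A-P_A$; it is not adjacent to $\infty$, and it contains an outer vertex of $A$ if it has a neighbor in $Q-q_k$. Otherwise, it is a component of $B-P_B$, and it contains an outer vertex of $B$ if it is adjacent to $Q$ or $\infty$. Both statements on outer vertices follow from Observation~\ref{obs:outer}.

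(a) For the first kind, this is Lemma~\ref{lem:chain}, since $q_k$ belongs to $A$ but not to $S$. For the second kind, it is Lemma~\ref{lem:chain} unless $D$ has a neighbor in $Q$ and also meets $C$. In that case $q_{k+1}\in D$. For otherwise, a maximal subpath of $C$ in $D$ is flanked by two vertices $c,d$ of $P_B$. Then $cP_Bd$ and a path from that subpath through $D$ to $Q$ are disjoint paths whose ends alternate on $C$, contrary to planarity. So $D$ contains $q_{k+1}$ but not its root. By Lemma~\ref{lem:chain}(i), $D$ misses the chain, and thus has at most one neighbor in $S$.

(b) If $d=\infty$, then $d$ is adjacent to $Q$. If $c=\infty$, then $P$ joins $d$ to $Q$ and avoids the cycle. Otherwise, Lemma~\ref{lem:chain} shows that $c$ and $d$ are outer vertices of a block of $A$ or $B$ that contains all edges between $c$ and $D$. This block contains the whole cycle, so $d$ is outside the cycle. So is $Q$, because $Q\subseteq C$.

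(c) The component of $P-Q$ that contains the outer vertex $q_m$ is outside $Z$. Suppose that $P-Q$ has a second component and that it is inside $Z$. It is adjacent to the outer vertex $q_k$, so $q_k\in Z$, say $r=q_k$. Moreover, $x\neq q_k$, and $x$ and $y$ are on different sides of $Z$. By~\eqref{eq:dichotomy}, $G-C$ contains an $x$-$y$-path $M$, and the definition of $Y$ gives $M\subseteq A-q_k$.

Now $M$ contains an inner vertex of $W$. Hence the component $D$ of $G-P$ that contains the inner vertices of $W$ is of the first kind. The vertices of $M$ just before its first and just after its last visit to $D$ are on different sides of $Z$. Together with $q_k$, they are three neighbors of $D$ in $A$. But $D$ is adjacent to $l$ and thus contains an outer vertex of $A$. This contradicts Lemma~\ref{lem:chain}.
\end{proof}

\subsection{Modification of Q}\label{sec:modify}
Let $H:=G-S$, and let $K\supseteq Q$ be the chain of blocks of $H$ from $q_1$ to $q_k$. We say that a vertex $u$ of $K$ \emph{sees} a vertex $a\in S^+$ if some vertex with root $u$ is adjacent to $a$ in $G^+$.

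\begin{lemma}\label{lem:split}
Let $K_i$ be a 2-connected block of $K$, and let $l:=v_{i-1}$ and $r:=v_i$. Then the vertices of $K_i-C_i$ see nothing. Moreover, there is a vertex $z_i\in C_i$ such that each component of $C_i-\{l,r,z_i\}$ sees at most one vertex in total.
\end{lemma}
\begin{proof}
The path $Q$ meets $K_i$ in $lQr$, whose edges are outer. So $C_i$ consists of $lQr$ and an $l$-$r$-path $W$ with no inner vertex on $P$. By Lemma~\ref{lem:P}(c), $S^+$ lies outside $C_i$. If $u\in K_i$ sees $a$, then $G^+$ has a path from $u$ to $a$ that meets $K_i$ only in $u$. Hence $u\in C_i$, and the path leaves $C_i$ to the outside. At an inner vertex of $lQr$, both edges of $C_i$ belong to $C$, so the only edge that leaves to the outside is the one to $\infty$. These vertices therefore see only $\infty$.

The vertices whose roots are inner vertices of $W$, if there are any, lie in one component $D$ of $G-P$, which is adjacent to $l$ and $r$. Call their edges to $S^+$ \emph{spokes}. By Lemma~\ref{lem:P}(a), the spokes have at most two different ends in $S^+$. Contract each of these vertices into its root, keeping parallel edges. Now all spokes leave $W$ on the same side, so they are linearly ordered from $l$ to $r$.

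Suppose that three spokes end in $c,d,c$ in this order, where $c\neq d$. The first and the third, together with the part of $W$ between them, form a closed curve that separates $d$ from $Q$. Undoing the contractions gives a cycle that contradicts Lemma~\ref{lem:P}(b). Hence all spokes to one end precede all spokes to the other. Let $z_i$ be the vertex of $W$ at which the second group begins, or $z_i:=l$ if there is no second group.
\end{proof}

Since $q_m\notin H$, the induction hypothesis provides a blockwise Tutte path $P_H$ of $H$ from $q_1$ to $q_k$ in which each $\alpha_i$ is incident to $z_i$. Let $R$ be obtained from $P$ by replacing $Q$ with $P_H$. The next lemma completes the proof of Theorem~\ref{thm:exist}.

\begin{lemma}\label{lem:R}
$R$ is an $x$-$\alpha$-$y$-path of $G$.
\end{lemma}
\begin{proof}
As $P_H$ avoids $S$, $R$ is a path from $x$ to $y$ through $\alpha$. Let $D'$ be a component of $G-R=H-P_H$. We count its neighbors in $H$ and in $S^+$ and show that the sum is at most three.

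Suppose that $D'$ meets $K$, say in $K_i$. By Lemma~\ref{lem:chain}(i), its neighbors in $S^+$ are the vertices seen by $D'\cap K_i$. If $D'$ misses $C_i$, the sum is at most $3+0$ by Lemmas~\ref{lem:chain} and~\ref{lem:split}. Otherwise, $D'$ meets $C_i$ in a single subpath, which avoids $l$, $r$ and $z_i$, and the same lemmas give at most $2+1$.

Now suppose that $D'$ misses $K$. Then it has at most one neighbor in $H$ and lies in a component $D$ of $G-P$. If $D$ has a neighbor in $Q$, the sum is at most $1+2$ by Lemma~\ref{lem:P}(a). Otherwise, $D=D'$ is a component of $H$, and the sum is at most $0+3$.
\end{proof}

\section{A Quadratic Time Algorithm}\label{sec:algorithm}
Algorithm~\ref{alg} carries out the proof as it stands. A blockwise Tutte path is computed by one recursive call for each 2-connected block with $\alpha_i\neq v_{i-1}v_i$; every other block contributes a single edge and needs no call. We may thus assume $\alpha\neq xy$ in every call. The graph $H$ can share large parts with $A$ and $B$, and we do nothing to prevent this.

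\begin{algorithm}[ht]
\caption{\textsc{Tutte}$(G,x,\alpha,y)$, where $\alpha\neq xy$}\label{alg}
\begin{algorithmic}[1]
\State Prune $G$
\If{the instance is separated}\Comment{Lemma~\ref{lem:separated}}
  \State Compute $R_2$ by running lines 6--9 on $(G_2',x',\alpha,y)$ within the current call
  \State Compute $R_1$ by a recursive call on $G_1'$
  \State \textbf{return} $(R_1-d')\cup(R_2-x')$
\EndIf
\State Find $Q$, $w$, $A$ and $B$\Comment{Section~\ref{sec:Q}}
\State Compute $P_A$ and $P_B$ recursively and form $P$\Comment{Section~\ref{sec:P}}
\State Find $H$ and the vertices $z_i$, and compute $P_H$ recursively\Comment{Section~\ref{sec:modify}}
\State \textbf{return} $P$ with $Q$ replaced by $P_H$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:time}
Apart from its recursive calls, every call takes time $O(n)$.
\end{lemma}
\begin{proof}
All graphs passed to calls are simple and plane and have at most $n$ vertices, so they have size $O(n)$. We store their rotation systems and outer faces. Components, blocks and roots are found in linear time~\cite{HT}, and so are the graphs of Lemma~\ref{lem:separated}, by traversing faces and components. A call handles three chains, and the blocks of each chain have total size $O(n)$. To identify their outer faces, take a breadth-first search tree of $G^+$ from $\infty$, and view an added edge as the path along which it is drawn. At a vertex of minimum depth in a block, the edge to the parent lies in the outer face of that block. Each $z_i$ is found by scanning the inner vertices of $W$ until two different vertices have been seen.

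It remains to find $k$ and $w$. Linkages are integral flows of value two from $\{x,y\}$ with unit vertex capacities, in which flow stops on reaching $C$. Send one unit to the last reachable vertex $q_j$. For $h<j$, a linkage into $\{q_h,\dots,q_m\}$ exists if and only if an augmenting path ends in this set. So one search of the residual network finds $q_k$, as the last vertex at which an augmenting path ends, and the linkage. A second flow computation, of value one, finds the minimum cut $\{w\}$ in $B$.
\end{proof}

The \emph{weight} of a path is the number of its inner vertices, and the weight of a call is that of the path it returns. Since $\alpha\neq xy$, every call has weight at least one.

\begin{lemma}\label{lem:calls}
A call of weight $g$ causes at most $2g-1$ calls, including itself.
\end{lemma}
\begin{proof}
We show that the weights of its children sum to at most $g$ and that each is less than $g$. The lemma then follows by induction: the number of calls is $1$ if there is no child, at most $1+2(g-1)-1$ if there is one, and at most $1+2g-2$ if there are more.

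Consider lines 6--9. The inner vertices of $P_A$, $P_B$ and $P_H$ form three disjoint sets of inner vertices of $R$. These sets miss the inner vertex $q_1$ of $R$ if $k>1$, and the inner vertex $q_m$ if $w\neq q_m$. One of these two cases applies. In $G_2'$ we have $k>1$, since $q_k=x'$ is not an end of $\alpha$. In a pruned graph, $k=1$ and $w=q_m$ would put $q_2$ in a component of $G-V(\alpha)$ that contains neither $x$ nor $y$. Thus the calls made in lines 6--9 have a total weight less than that of the resulting path. This settles instances that are not separated.

For a separated instance, let $g_1$ and $g_2$ be the weights of $R_1$ and $R_2$, so that $g=g_1+g_2-1$. We have $g_1\geq1$, as $c$ is an inner vertex of $R_1$, and $g_2\geq2$, as both ends of $\alpha$ are inner vertices of $R_2$. One child has weight $g_1<g$, and the others have total weight at most $g_2-1=g-g_1<g$.
\end{proof}

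The first call has weight at most $n-2$. By Lemmas~\ref{lem:time} and~\ref{lem:calls}, there are fewer than $2n$ calls, each taking time $O(n)$. This proves Theorem~\ref{thm:main}. More precisely, the running time is $O(n\ell)$, where $\ell$ is the length of the computed path.

We did not need the Three Edge Lemma~\cite{TY,Sanders96}, but the same construction gives its algorithmic form, which was also obtained in~\cite{SS18}.

\begin{corollary}
Given three outer edges of a 2-connected plane graph, a Tutte cycle through all of them can be computed in time $O(n^2)$.
\end{corollary}
\begin{proof}
Number $C$ such that the edges are $\alpha=q_mq_1$, $q_kq_{k+1}$ and an edge $\gamma$ of $q_{k+1}\dots q_m$. Run lines 6--9 with $x=q_k$ and $y=q_{k+1}$. Then $w=q_{k+1}$ is its own root and lies on $P_B$ in any case, so we are free to prescribe $\gamma$ for $P_B$. Adding the edge $xy$ to the resulting path gives the cycle.
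\end{proof}

\end{document}
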